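# $\mathcal N=1$ S-duality for all orientifolded orbifolds of odd order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the candidate S-dual pairs of gauge theories on D3-branes at the $z\to -z$ orientifold of $\mathbb C^3/\Gamma$, for every finite $\Gamma\subset SU(3)$ of odd order. This includes non-abelian groups and non-isolated singularities. We find the ranks in closed form and show that exactly three families exist, as discrete torsion predicts. We then prove, uniformly in $\Gamma$, that the members of each pair have the same anomaly polynomial and baryonic symmetry group. Their superconformal indices agree up to an order that grows linearly with the number of branes. For $\Gamma=\Delta(27)$ we also match a term of the index to which baryons contribute.

## 1 Introduction

García-Etxebarria, Heidenreich and Wrase [1,2] proposed that the $SO(N-4)\times SU(N)$ and $USp(N+1)\times SU(N-3)$ theories at the orientifold of $\mathbb C^3/\mathbb Z_3$ are dual for odd $N$, and traced this to type IIB S-duality. The following pair is of the same kind, but comes from the non-abelian group $\Delta(27)$. Let $k$ be odd and $i=1,\dots,4$. With $N=3k+2$, one member is

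$$
\begin{array}{c|ccc|cc}
 & SO(k+2)&SU(k)_i&SU(N)&U(1)_i&U(1)_R\\ \hline
S&1&1&\mathrm{Sym}^2&0&\frac23-\frac4{3N}\\
\Lambda_{1,2}&1&1&\wedge^2&0&\frac23-\frac4{3N}\\
P&\square&1&\overline\square&0&\frac23+\frac2{3N}\\
Q_i^\pm&1&\square,\overline\square&\overline\square&\pm\frac1k&\frac23+\frac2{3N}
\end{array}\tag{1.1}
$$

With $\tilde N=3k+1$, the other is

$$
\begin{array}{c|ccc|cc}
 & USp(k-1)&SU(k+1)_i&SU(\tilde N)&U(1)_i&U(1)_R\\ \hline
S_{1,2}&1&1&\mathrm{Sym}^2&0&\frac23+\frac4{3\tilde N}\\
\Lambda&1&1&\wedge^2&0&\frac23+\frac4{3\tilde N}\\
P&\square&1&\overline\square&0&\frac23-\frac2{3\tilde N}\\
Q_i^\pm&1&\square,\overline\square&\overline\square&\pm\frac1{k+1}&\frac23-\frac2{3\tilde N}
\end{array}\tag{1.2}
$$

Both inherit a cubic superpotential from $\mathcal N=4$ super Yang–Mills.

Our main result is that *such a pair exists, with matching anomalies, for every finite $\Gamma\subset SU(3)$ of odd order*. These are all the groups for which the orientifold has no non-compact O7-plane. More precisely, we prove three statements.

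**(A)** The anomaly-free theories that keep the R-symmetry have Chan–Paton character
$$V(g)=M\,\mathrm{Reg}(g)+\frac{4\epsilon}{\det(1+g^{1/2})},\qquad M\in\mathbb Z+\tfrac12 .\tag{1.3}$$
Here Reg is the regular character, and $\epsilon=+$ or $-$ gives the orthogonal or symplectic projection. The symplectic theory exists for those $M$ at which all ranks of the orthogonal theory are odd.

**(B)** At equal $M$ the two theories have the same anomaly polynomial, given in (3.11), and the same anomaly-free baryonic group.

**(C)** Their superconformal indices agree below order $t^{2M-c}$, where $pq\propto t^6$ and $c$ is an explicit constant depending only on $\Gamma$.

These are statements about the gauge theories. The duality itself remains a prediction of S-duality, and we do not prove equality of the indices to all orders.

Anomalies were matched in [2] for the cyclic groups with weights $(1,1,-2)$ and for one $\mathbb Z_7$ orbifold. Other isolated orbifolds were left as an expectation, and non-isolated and non-abelian ones were excluded. Candidate pairs for odd cyclic groups also appear in [5], and the $\mathcal N=2$ cases go back to [4]. The most general later treatment [6] covers isolated toric singularities, with checks made example by example. To our knowledge the non-abelian pairs are new, as is a proof of (B) and (C) covering all isolated orbifolds.

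Several ingredients are known. For abelian groups, tadpole conditions of the form (1.3) appear in [5,7,8], and [7] includes a compact $\Delta(27)$ model. Our rewriting of the anomaly is Green–Schwarz factorization [8,9], extended to flavor and R-symmetry backgrounds. Gaussian evaluation of large-rank indices is standard, and [11] treats orthosymplectic quivers.

In §2 we derive the prediction from discrete torsion. We prove (A) and (B) in §3, and (C) in §4. In §5 we test (1.1) against (1.2) outside the range of (C). We conclude in §6. Appendix A evaluates a Gaussian integral.

## 2 Discrete torsion

An element $-g$ of the orientifold group fixes a divisor exactly when $g$ has eigenvalues $(-1,-1,1)$. Non-compact O7-planes are therefore absent if and only if $n=|\Gamma|$ is odd, which we assume from now on.

Following [2,3], NSNS and RR torsion take values in the third cohomology of $\mathbb{RP}^5/\Gamma$ with twisted coefficients $\tilde{\mathbb Z}$. Since $\Gamma$ may have fixed points, we take this to mean equivariant cohomology. It is computed by the spectral sequence
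$$H^i\big(\Gamma,H^j(\mathbb{RP}^5,\tilde{\mathbb Z})\big)\Rightarrow H^{i+j}_\Gamma(\mathbb{RP}^5,\tilde{\mathbb Z}).$$
The coefficient groups are $\mathbb Z_2$ for $j=1,3,5$ and zero otherwise. Since $n$ is odd, all terms with $i>0$ vanish, so
$$H^3_\Gamma(\mathbb{RP}^5,\tilde{\mathbb Z})=\mathbb Z_2 .\tag{2.1}$$

The four choices of torsion thus form a singlet and a triplet of $SL(2,\mathbb Z)$, as for a flat O3-plane. We expect one self-dual orthogonal family, and a second orthogonal family dual to a symplectic one. Nothing below relies on this expectation.

## 3 Dual gauge theories for every odd-order group

We identify representations with their characters and write $\langle f\rangle=\frac1n\sum_g f(g)$. Let $Y=\mathbb C^3$ be the defining representation. We use three standard consequences of odd order:

- Squaring is a bijection of $\Gamma$, with inverse $g^{1/2}=g^{(n+1)/2}$.
- Every irreducible representation $\rho$ has odd dimension $d_\rho$.
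- Only the trivial irreducible representation is self-conjugate.

List the irreducible representations as $1,\rho_a,\bar\rho_a$ with $a=1,\dots,s$. The Chan–Paton space is
$$V=E_0\oplus\bigoplus_a\big(\rho_a\otimes E_a\oplus\bar\rho_a\otimes E_a^*\big).$$
We call $N_0=\dim E_0$ and $N_a=\dim E_a$ the ranks. Put $A=\wedge^2V$ for $\epsilon=+$ and $A=\mathrm{Sym}^2V$ for $\epsilon=-$.

The chiral multiplets form $(Y\otimes A)^\Gamma$. The vector multiplets form $A^\Gamma$, with the $s$ abelian factors removed. The gauge group is $SO(N_0)$ or $USp(N_0)$ times $\prod_aSU(N_a)$, and the removed factors act as baryon numbers.

### 3.1 The anomaly polynomial

Turn on a curvature $\eta$ for the centralizer of $\Gamma$ in $U(3)$, and set $\tau=\frac12\operatorname{tr}\eta$. The R-symmetry direction is $\eta=\frac23r\,\mathbf 1$.

Let $F$ act as $F_0$ on $E_0$ and as $F_a+\varphi_a/N_a$ on $E_a$. Here $F_0$ and $F_a$ are gauge field strengths, and the $\varphi_a$ are baryonic backgrounds. Define
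$$v(g,F)=\operatorname{tr}_V(ge^F),\qquad D(g,\eta)=e^{-\tau}\det(ge^\eta-1).\tag{3.1}$$
A subscript $j$ denotes the $2j$-form part. Thus $v_0=V$ and $v_1=\sum_a\varphi_a(\rho_a-\bar\rho_a)$.

Before the abelian gauginos are removed, the fermions form $(\mathsf S\otimes A)^\Gamma$, where $\mathsf S$ has character $e^\tau+e^{-\tau}\operatorname{tr}(ge^\eta)$. The character of $\mathsf S-\mathsf S^*$ is $D$. Dualizing a representation reverses its six-form anomaly, and $A$ is self-dual. Hence
$$I_6=\tfrac14\Big[\hat A\,\big\langle D(g,\eta)\big(v(g,F)^2-\epsilon\,v(g^2,2F)\big)\big\rangle\Big]_3-s\big[\hat Ae^\tau\big]_3 ,\tag{3.2}$$
with $\hat A=1-p_1/24$.

A six-form is unchanged if we halve all curvatures and multiply by 8. We do this in the term containing $\epsilon$, and rename $g^2$ as $g$. With $\hat A'=1-p_1/96$,
$$\big[\hat A\langle D(g,\eta)\,v(g^2,2F)\rangle\big]_3=8\big[\hat A'\langle D(g^{1/2},\tfrac\eta2)\,v(g,F)\rangle\big]_3=2\big[\hat A\langle D\,\Omega\,v\rangle\big]_3,$$
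where
$$\Omega(g)=\frac{\hat A'}{\hat A}\,\frac{4e^{\tau/2}}{\det(1+g^{1/2}e^{\eta/2})}.\tag{3.3}$$
The last step uses $\det(z^2-1)=\det(z-1)\det(z+1)$. Completing the square gives
$$I_6=\tfrac14\big[\hat A\langle D\,\mathcal Q^2\rangle\big]_3+I^{(0)},\qquad \mathcal Q=v-\epsilon\,\Omega .\tag{3.4}$$
Since $\hat A'^2/\hat A=1+p_1/48$, the remainder is
$$I^{(0)}=-4\langle\Theta_3\rangle-\frac{p_1}{12}\langle\Theta_1\rangle-s\Big(\frac{\tau^3}6-\frac{\tau p_1}{24}\Big),\qquad \Theta=\frac{\det(ge^{\eta/2}-1)}{\det(ge^{\eta/2}+1)} .\tag{3.5}$$
It depends on neither $\epsilon$ nor $V$. With $x=g^{1/2}$, the first two components of $\Omega$ are
$$\Omega_0=\frac4{\det(1+x)},\qquad \Omega_1=\frac{\Omega_0}4\operatorname{tr}\big[\eta(1-x)(1+x)^{-1}\big].\tag{3.6}$$

### 3.2 Anomaly cancellation

The gauge fields enter (3.4) only through
$$\tfrac12\langle D_0\mathcal Q_0\,v_3\rangle+\tfrac12\langle(D_0\mathcal Q_1+D_1\mathcal Q_0)\,v_2\rangle .$$
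In $v_3$, the form $\operatorname{tr}F_a^3$ multiplies $\rho_a-\bar\rho_a$. These functions span the class functions that are odd under $g\to g^{-1}$. In $v_2$, the forms $\operatorname{tr}F_0^2$ and $\operatorname{tr}F_a^2$ multiply $1$ and $\rho_a+\bar\rho_a$, which span the even ones.

Under inversion, $D_j$ has parity $(-1)^{j+1}$ and $\mathcal Q_j$ has parity $(-1)^j$. The cubic and mixed anomalies therefore vanish if
$$D_0\mathcal Q_0=0,\qquad D_0\mathcal Q_1+D_1\mathcal Q_0=0 .\tag{3.7}$$
These conditions are also necessary when all ranks are at least 3, which is the range in which (A) is a classification.

We require a solution with $\eta=\frac23r\,\mathbf 1$, allowing any mixing with baryon numbers. Take $g\neq1$.

- If $g$ has no eigenvalue 1, then $D_0(g)=\det(g-1)\ne0$, so $\mathcal Q_0(g)=0$.
- Otherwise its eigenvalues are $(1,\zeta,\zeta^{-1})$ with $\zeta\ne1$. Then $D_0(g)=0$ and $D_1(g)=\frac23r\,|1-\zeta|^2\neq0$, so again $\mathcal Q_0(g)=0$.

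Thus $\mathcal Q_0=M\,\mathrm{Reg}$ for some number $M$, which is (1.3). For trivial $\Gamma$, $M/2$ is the usual D3 charge, including that of the O3-plane.

Since $D(1,\eta)$ starts with $D_3=\det\eta$, the remaining condition is $D_0\mathcal Q_1=0$. Equivalently,
$$\sum_a\varphi_a(\rho_a-\bar\rho_a)=\epsilon\,\Omega_1+\beta ,\tag{3.8}$$
where $\beta$ is any odd class function supported on elements that fix a line.

As $\Omega_1$ is odd, (3.8) has a unique solution $\varphi$ for every $\eta$ and $\beta$. So every generator of the centralizer gives an anomaly-free symmetry. The function $\beta$ describes additional baryonic $U(1)$ symmetries, present when the singularity is not isolated.

### 3.3 Integrality and parity of the ranks

The ranks are
$$N_\rho=Md_\rho+\epsilon\,\xi_\rho,\qquad \xi_\rho=\langle\Omega_0\bar\rho\rangle .$$
Since $\Omega_0$ is even, $N_\rho=N_{\bar\rho}$. We must show that these numbers can all be integers.

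First, $x^n=1$ with $n$ odd gives $(1+x)\sum_{j=0}^{n-1}(-x)^j=2$. Hence $2\Omega_0=\det\sum_j(-x)^j$. This is a symmetric integer polynomial in the eigenvalues of $g$, and so a virtual character. Therefore $2\xi_\rho\in\mathbb Z$.

Second, let $\zeta\ne1$ be a root of unity of odd order. Then $1+\zeta=(1-\zeta^2)/(1-\zeta)$ is an algebraic unit, because $\zeta$ and $\zeta^2$ are powers of each other. An element $g\neq1$ has at most one eigenvalue 1, so $\Omega_0(g)/2$ is an algebraic integer. Using $\Omega_0(1)=\frac12$,
$$2n\,\xi_\rho=d_\rho+4\sum_{g\ne1}\tfrac12\Omega_0(g)\bar\rho(g).$$
The sum is a rational algebraic integer, hence an integer. Multiplying by $n$ and using $n^2\equiv1 \pmod 4$ gives
$$2\xi_\rho\equiv n\,d_\rho\pmod 4 .\tag{3.9}$$

Both $n$ and $d_\rho$ are odd. It follows that the ranks are integers exactly when $M\in\mathbb Z+\frac12$, and that then
$$N_\rho\equiv M+\epsilon\,\frac n2\pmod 2\qquad\text{for every }\rho .\tag{3.10}$$

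All ranks of a given theory have the same parity, and reversing $\epsilon$ reverses it. The symplectic projection needs even $N_0$. For $M$ large enough that the ranks are non-negative, there are two cases:

| $M-\frac n2$ | $\epsilon=+$ | $\epsilon=-$ |
|---|---|---|
| even | all ranks odd | all ranks even |
| odd | all ranks even | no theory |

This proves (A). It is the pattern predicted in §2, with $\epsilon$ recording NSNS torsion and the common parity recording RR torsion in the orthogonal theories. The symplectic node has an even number of fundamentals, so it has no Witten anomaly.

### 3.4 Matching the two theories

Insert $\mathcal Q_0=M\,\mathrm{Reg}$ and $\mathcal Q_1=\beta$ in (3.4). All terms containing $\mathcal Q_2$ or $\mathcal Q_3$ vanish by (3.7). Moreover $D_j\mathcal Q_0=0$ for $j<3$. We are left with
$$I_6=\frac{nM^2}4\det\eta+\frac14\langle D_1\beta^2\rangle+I^{(0)} .\tag{3.11}$$
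This does not depend on $\epsilon$. The two theories with the same $M$ therefore have the same anomaly polynomial.

Along the R-symmetry direction write $\langle\Theta_j\rangle=\theta_jr^j$. Then
$$\operatorname{Tr}R^3=\tfrac49nM^2-24\theta_3-s,\qquad \operatorname{Tr}R=2\theta_1-s .\tag{3.12}$$
In particular, theories with different positive $M$ cannot match. In the absence of accidental symmetries, $a$-maximization applied to (3.11) gives equal central charges.

**Discrete baryonic symmetries.** Set $\eta=0$ and act on $E_a$ by $e^{2\pi i\varphi_a/N_a}$, with $\varphi_a\in\mathbb R/\mathbb Z$. Put $w=D_0v_1$, an even class function, and let $c_0,c_a\in\mathbb Z$ be the integrals of $\mathrm{ch}_2(E_0)$ and $\mathrm{ch}_2(E_a)$. We assume again that all ranks are at least 3. By (3.4), the measure changes by $e^{2\pi i\Phi}$ with
$$\Phi=\sum_a\langle w\rho_a\rangle c_a+\tfrac12\langle w\rangle c_0-\frac\epsilon{64}\langle w\Omega_0\rangle\int p_1 .$$

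The unitary nodes require $\langle w\rho_a\rangle\in\mathbb Z$. Since $w(1)=0$, we have $\langle w\rangle=-2\sum_ad_a\langle w\rho_a\rangle$, so the remaining node adds no condition. The anomaly-free group thus consists of those $\varphi$ for which $w$ is a virtual character. This is independent of $\epsilon$, which completes (B).

The mixed gravitational anomaly of this group vanishes in both theories. Indeed, $\Omega_0/4$ is an algebraic integer on the support of $w$, so $n\langle w\Omega_0\rangle\in4\mathbb Z$. Also $2\langle w\Omega_0\rangle\in\mathbb Z$, so $\langle w\Omega_0\rangle\in4\mathbb Z$. On a spin manifold $\int p_1\in48\mathbb Z$, and the last term of $\Phi$ is an integer.

**Counting multiplets.** Substituting (1.3) in $A(g)=\frac12\big(V(g)^2-\epsilon V(g^2)\big)$ gives
$$A(g)=\tfrac12\big(nM^2\,\mathrm{Reg}(g)+\Omega_0(g)^2-\Omega_0(g^2)\big).$$
The two parent adjoint representations are therefore isomorphic as representations of $\Gamma$. This explains the observation in [2] that the dual orbifold theories have equal numbers of vector and chiral multiplets.

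### 3.5 Examples

For $\mathbb Z_3$ we have $\Omega_0=-4$ away from the identity, $\theta_1=-4$ and $\theta_3=\frac{35}{24}$. With $M=N-\frac32$, equation (3.12) gives $\operatorname{Tr}R^3=\frac43N(N-3)-33$ and $\operatorname{Tr}R=-9$, as in [1].

For the family of [2], write $x=\mathrm{diag}(\zeta,\zeta,\zeta^{-2})$. The node carrying the doublet of tensors has character $\zeta^{\pm1}$. Symmetrizing under $\zeta\to\zeta^{-1}$,
$$\xi=\frac1n\sum_{\zeta^n=1}\frac{4\zeta}{(1+\zeta)^2(1+\zeta^{-2})}=\frac1{2n}\sum_{j=0}^{n-1}\sec^2\frac{\pi j}n=\frac n2 .$$
This is their rank relation $\tilde N=N-n$.

Now let $\Gamma=H\rtimes\mathbb Z_3$, where $H$ is diagonal of odd order and $\mathbb Z_3$ permutes the coordinates. This includes the infinite series $\Delta(3\ell^2)$ with $\ell$ odd. Every element outside $H$ has the three cube roots of unity as eigenvalues, so $\Omega_0=2$ there. With $M=k+\frac12$, the smallest such groups and their diagonal subgroups give:

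| $\Gamma$ | $k$ | $\epsilon=+$ | $\epsilon=-$ |
|---|---|---|---|
| $\mathbb Z_7$ | odd | $SO(k+4)\times SU(k)^3$ | $USp(k-3)\times SU(k+1)^3$ |
| $\mathbb Z_7\rtimes\mathbb Z_3$ | even | $SO(k+3)\times SU(k+1)\times SU(3k+1)$ | $USp(k-2)\times SU(k)\times SU(3k+2)$ |
| $\mathbb Z_3\times\mathbb Z_3$ | even | $SO(k+1)\times SU(k-1)\times SU(k+1)^3$ | $USp(k)\times SU(k+2)\times SU(k)^3$ |
| $\Delta(27)$ | odd | $SO(k+2)\times SU(k)^4\times SU(3k+2)$ | $USp(k-1)\times SU(k+1)^4\times SU(3k+1)$ |

The first row is the $\mathbb Z_7$ pair of [2].

## 4 The superconformal index

We now treat $\eta$ and $\beta$ as complex chemical potentials. Set $y=e^\eta$ with $\det y=pq$, and $b_a=e^{\varphi_a}$ with $\varphi$ given by (3.8). Let $U$ be a gauge group element multiplied by $b_a^{1/N_a}$ on each $E_a$. The index [10] is
$$\mathcal I^\epsilon=\big[(p;p)(q;q)\big]^{-s}\int dU\;\mathrm{PE}\Big[\big\langle(1-\kappa(g))\operatorname{tr}_A(gU)\big\rangle\Big],\qquad \kappa(g)=\frac{\det(1-gy)}{(1-p)(1-q)} .\tag{4.1}$$
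Here PE is the plethystic exponential and $(p;p)=\prod_{j\ge1}(1-p^j)$.

Scale $p,q\propto t^3$ and $y\propto t^2$ at fixed $\beta$. Then $b_a\propto t^{\epsilon\delta_a}$, where $\delta_a=2\langle\Omega_1\bar\rho_a\rangle$ is evaluated at $\eta=\mathbf 1$. Define
$$\delta=\max_a|\delta_a|,\qquad m=M-\max_\rho|\xi_\rho| .$$
Every rank is at least $m$. We will show that for $m>\delta$ both members of a pair satisfy
$$\mathcal I^\pm=\mathcal I_\infty+O\big(t^{2(m-\delta)}\big),\tag{4.2}$$
where
$$\mathcal I_\infty=\sqrt{(p;p)(q;q)}\,\prod_{j\ge1}\frac{\exp\Big[\frac1{4j}\Big(\frac{(1+p^j)(1+q^j)}{(1-p^j)(1-q^j)}\Big\langle\frac{\det(1-gy^j)}{\det(1+gy^j)}\Big\rangle-1\Big)\Big]}{\prod_{[g]}\det(1-gy^j)^{1/2}} .\tag{4.3}$$
The product in the denominator runs over conjugacy classes. This is statement (C).

### 4.1 Counting invariants

The letters are read off from
$$1-\kappa=\frac{Y-\wedge^2Y}{(1-p)(1-q)}-\frac p{1-p}-\frac q{1-q}.$$
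Call the power of $t$ obtained by ignoring the $b_a$ the naive degree $d_0$. Each letter has two gauge indices and naive degree at least 2. A word therefore has at most $d_0$ indices.

Decompose the graded symmetric algebra on the letters into products of Schur functors
$$\mathbb S_\nu(E_0)\otimes\bigotimes_a\mathbb S_{\lambda_a}(E_a)\otimes\mathbb S_{\mu_a}(E_a^*).\tag{4.4}$$
The multiplicities do not depend on the ranks. By classical invariant theory [12], the space (4.4) contains at most one invariant. It contains one exactly when no partition has more rows than the corresponding rank, and the following hold:

- For each $SU(N_a)$, $\lambda_a-\mu_a=(B_a,\dots,B_a)$ for an integer $B_a$.
- For $SO(N_0)$, the $N_0$ parts of $\nu$ are all even or all odd.
- For $USp(N_0)$, all columns of $\nu$ have even length.

Such an invariant has true degree $d=d_0+\epsilon\sum_a\delta_aB_a$. It has at least $m\sum_a|B_a|$ indices, so
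$$d\ge d_0\,(1-\delta/m).\tag{4.5}$$
In particular, (4.1) is a well-defined series for $m>\delta$.

Define the *stable count* by requiring $\lambda_a=\mu_a$, together with even rows of $\nu$ for $SO$ or even columns for $USp$, and no bound on the number of rows. Its terms have $d=d_0$, so they also obey (4.5). Appendix A shows that the stable count gives (4.3) for either $\epsilon$.

To prove (4.2), it remains to show that $d_0\ge2m$ for every term on which the true and stable counts differ.

### 4.2 The first possible correction

**The orthogonal theory with odd ranks.** Suppose a term is counted stably but has no invariant. Then either some $\lambda_a=\mu_a$ has more than $N_a$ rows, or $\nu$ has more than $N_0$ rows, each of length at least 2. In both cases there are more than $2m$ indices.

Suppose instead that the term has an invariant but is not counted stably. Put $B_0=1$ if the parts of $\nu$ are odd, and $B_0=0$ otherwise. The number $B_0+\sum_a|B_a|$ is then nonzero. Since all ranks are odd, it has the parity of the total number of indices, which is even. It is therefore at least 2, and there are at least $2m$ indices.

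**The symplectic theory.** If the counts differ, some partition at some node $\rho$ has at least $N_\rho$ rows.

In $\mathrm{Sym}^2V$, the tensor $\wedge^2E_\rho$ occurs only together with $\wedge^2\rho$. So if $d_\rho=1$, no letter has two antisymmetrized indices in $E_\rho$, or in $E_\rho^*$. By Pieri's rule each letter then adds at most one row. At least $N_\rho$ letters are needed, and $d_0\ge2N_\rho\ge2m$.

If $d_\rho\ge3$, counting indices gives $d_0\ge N_\rho\ge3M-|\xi_\rho|\ge2m$. This proves (4.2).

The parity result (3.10) was essential. For abelian $\Gamma$, the orthogonal theory with even ranks contains the Pfaffian of an antisymmetric chiral field, of degree $M+O(1)$, about half the order in (4.2). This is the distinction that the wrapped D3-branes of [2,3] draw between trivial and nontrivial torsion.

## 5 The $\Delta(27)$ orientifold

The group $\Delta(27)$ has nine one-dimensional representations, and $Y\otimes\bar Y$ is their sum. Also $\mathrm{Sym}^2Y=2\bar Y$ and $\wedge^2Y=\bar Y$. This gives the fields in (1.1) and (1.2). Equation (3.8) gives $\varphi=-\frac23\epsilon r$ at the node $Y$, which fixes the R-charges shown there.

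On the 24 non-central elements, $\Theta=\tanh(r/2)$ and $D_1=2r$. Thus $\theta_1=0$ and $\theta_3=\frac18$, and both theories have
$$\operatorname{Tr}R^3=12k^2+12k-5,\qquad\operatorname{Tr}R=-5,\qquad\operatorname{Tr}R\,U(1)_iU(1)_j=-2\delta_{ij}.$$

For a test sensitive to baryons we take $k=1$, where the gauge groups are $SO(3)\times SU(5)$ and $SU(2)^4\times SU(4)$. We compute both indices through order $pq$. Write $X=\sum_{i=1}^4(b_i+b_i^{-1})$, and say that a letter has weight $R$ if it carries $(pq)^{R/2}$.

### 5.1 The orthogonal theory

Let $T$ denote the three tensors and $Q$ all eleven antifundamentals. The letters $T,Q,\bar\psi_Q,\bar\psi_T$ have weights $\frac25,\frac45,\frac65,\frac85$. Invariance under the center of $SU(5)$ forces their total weight to be even. No invariants occur between orders $1$ and $pq$, and those at order $pq$ are:

| Word | Contribution |
|---|---|
| $T^5$ | $10$ |
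| $T^3Q$ | $5X$ |
| $T^2\bar\psi_Q$ | $-3X$ |
| $TQ^2$ | $\mathrm{Sym}^2X+2\wedge^2X+1$ |
| $Q\bar\psi_Q$ | $-X^2-1$ |
| $T\bar\psi_T$ | $-5$ |
| gaugino bilinears | $2$ |

The first three rows are baryonic, and we derive them as follows.

- The partition $(1^4)$ occurs three times in $T^2$, once for each symmetric pair of $\Lambda$'s.
- The partition $(2,1^4)$ occurs three times in $S\Lambda\Lambda$ and twice in $\Lambda\Lambda\Lambda$.
- To obtain $(2^5)$ with $j$ copies of $\Lambda$, the $S$ fields must supply $(2^{5-j})$ and the $\Lambda$'s must supply $(2^j)$. By transposing partitions, the multiplicity is the number of degree-$j$ invariants of two binary quadratic forms. It is $1,3,6$ for $j=0,2,4$, and zero for odd $j$.

The entries add up to $7+2X+\wedge^2X$.

### 5.2 The symplectic theory

The field $\Lambda$ has R-charge 1 in a real representation of $SU(4)$, so it cancels from the index. The letters $Q,S,\bar\psi_S,\bar\psi_Q$ have weights $\frac12,1,1,\frac32$. Again the first nontrivial invariants occur at order $pq$:

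| Word | Contribution |
|---|---|
| $Q^4$ | $\wedge^2X+3X+6$ |
| $SQ^2$ | $8$ |
| $Q\bar\psi_Q$ | $-X-8$ |
| $S\bar\psi_S$ | $-4$ |
| gaugino bilinears | $5$ |

The first row counts the $SU(2)^4$ singlets in $\wedge^4\bigoplus_i\mathbf 2_i\otimes(b_i^{1/2}+b_i^{-1/2})$. Their character is $4+\sum_{i<j}(b_i+1+b_i^{-1})(b_j+1+b_j^{-1})$, which equals the entry shown.

The sum is again $7+2X+\wedge^2X$. Both theories therefore have
$$\mathcal I=1+\big(7+2X+\wedge^2X\big)\,pq+\dots\tag{5.1}$$
The stable formula (4.3) would give $1+5pq+\dots$. The agreement in (5.1) is thus a finite-rank effect, and does not follow from §4.

## 6 Conclusions

For every odd-order $\Gamma\subset SU(3)$, anomaly cancellation produces the three families of orientifold theories predicted by discrete torsion. The odd orthogonal and symplectic families pair up uniquely. Paired theories have the same anomaly polynomial and baryonic group, and their indices agree below order $t^{2M-c}$. This establishes the anomaly matching expected in [2] for all isolated orbifolds, and extends it to non-isolated and non-abelian ones.

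We expect $\mathcal I^+=\mathcal I^-$ to all orders, and (5.1) supports this. The argument of §4 does not reach the baryonic terms, so a proof needs another idea. For trivial $\Gamma$ the flavored Schur limit of the identity is proved in [14].

We have not determined the action of S-duality on the twisted-sector couplings of a non-isolated singularity, or studied discrete symmetries coming from the normalizer of $\Gamma$. Groups of even order bring in non-compact O7-planes and flavor branes, and need a separate analysis.

## A The stable count

At any fixed order, the stable count is the Haar average over $\prod_aU(N_a)$ and the zeroth node at sufficiently large ranks. By [13], the traces $\operatorname{tr}U^j$ then have the moments of independent Gaussians of variance $j$. They are complex and centered at the unitary nodes. At the zeroth node they are real, with mean $\epsilon$ for even $j$ and mean zero for odd $j$.

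Collect the traces into class functions $u_j(g)=\operatorname{tr}_V(gU^j)$. Their Gaussian weight is $\exp[-\langle(u_j-\bar u_j)^2\rangle/2j]$, where the mean $\bar u_j$ is the constant $\epsilon$ or $0$.

Let $\kappa_j$ be $\kappa$ evaluated at $(p^j,q^j,y^j)$. The exponent in (4.1) is
$$\sum_j\frac1{2j}\Big\langle(1-\kappa_j(g))\big(u_j(g)^2-\epsilon\,u_{2j}(g^2)\big)\Big\rangle .$$
Adding the exponent of the Gaussian weight gives
$$\sum_j\Big[-\frac{\langle\kappa_ju_j^2\rangle}{2j}+\frac\epsilon{2j}\big\langle\kappa_j(g^{1/2})\,u_{2j}(g)\big\rangle-\frac1{4j}\Big].$$
The quadratic form is diagonal on conjugacy classes, so the normalized integral is
$$\prod_j\Big\{\exp\Big[\frac1{4j}\Big(\Big\langle\frac{\kappa_j(g)^2}{\kappa_{2j}(g^2)}\Big\rangle-1\Big)\Big]\prod_{[g]}\kappa_j(g)^{-1/2}\Big\}.$$
The sign $\epsilon$ has dropped out. There are $2s+1$ conjugacy classes, so restoring the prefactor of (4.1) yields (4.3).
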